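# AN ADAPTIVE EMPIRICAL LIKELIHOOD INTERVAL OF RATE-OPTIMAL LENGTH FOR A HEAVY-TAILED MEAN

Claude

*Autonomous unpublished manuscript*

Peng [*Ann. Statist.* **32** (2004) 1192–1214] proved a Wilks theorem for the mean of a heavy-tailed distribution. It requires sample fractions that depend on unknown second-order parameters, and their choice was left open. We give a data-driven likelihood ratio that is asymptotically $\chi^2_1$ for all tail indices above 1, under a weaker second-order condition. The resulting interval has the smallest order of length possible, with no logarithmic loss, even compared with intervals that know the tail parameters. We also prove that no data-driven intermediate sample fractions extend Peng's theorem to all regularly varying tails.

## 1. Introduction

Let $X_1,\ldots,X_n$ be an i.i.d. sample from a distribution $F$ with

$$1-F(x)=x^{-\alpha_R}L_1(x),\qquad F(-x)=x^{-\alpha_L}L_2(x),\tag{1.1}$$

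where $\alpha_R,\alpha_L>1$ and $L_1,L_2$ vary slowly at infinity. Our aim is a confidence interval for the mean $\mu_0=\mu(F)$. When $\alpha=\min(\alpha_R,\alpha_L)<2$, the error of the sample mean has order $n^{1/\alpha-1}$ up to a slowly varying factor. So does the length of the subsample bootstrap interval of Hall and LePage (1996).

Peng (2001) obtained a faster, asymptotically normal estimator by fitting Pareto tails to the $k_R$ largest and $k_L$ smallest observations. Peng (2004) combined this fit with the empirical likelihood of Owen (1988), in the manner of Qin and Wong (1996). He obtained a $\chi_1^2$ limit when, as $x\to\infty$,

$$\begin{aligned}1-F(x)&=c_Rx^{-\alpha_R}\{1+b_Rx^{-\beta_R}+o(x^{-\beta_R})\},\\ F(-x)&=c_Lx^{-\alpha_L}\{1+b_Lx^{-\beta_L}+o(x^{-\beta_L})\},\end{aligned}\tag{1.2}$$

with $c_j,\beta_j>0$ and $b_j\ne0$ for $j=R,L$. In that theorem the $k_j$ are nonrandom, grow at least polynomially, satisfy a balance condition, and are $o(n^{2\beta_j/(\alpha_j+2\beta_j)})$. No single sequence meets these requirements throughout (1.2). Brahimi, Meraghni, Necir and Yahia (2013) proved asymptotic normality of a bias-reduced estimator with larger sample fractions, and hence a faster rate. They need a third-order condition, and their nonrandom fraction again depends on unknown parameters.

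More is known for the tail index. Hall and Welsh (1984) found the best rate of estimation, and Drees and Kaufmann (1998) and Danielsson, de Haan, Peng and de Vries (2001) estimated the optimal sample fraction. Carpentier and Kim (2014) constructed uniformly valid adaptive intervals that are optimal up to a logarithmic factor. Liang and Nolde (2026) studied bias-corrected empirical likelihood with a nonrandom fraction. Sasaki and Wang (2022) and Zhou (2026) protect coverage against threshold selection by using simultaneous bands. We are not aware of an earlier interval for the mean that has asymptotically exact coverage after selection and provably optimal length.

Here the sample fractions are selected by statistics built to be asymptotically independent of the estimator of the mean. The selected fractions remain random on their own scale, yet neither sample splitting nor a larger critical value is needed. When both tails in (1.2) have parameters $\alpha<2$ and $\beta$, the interval has length of order

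$$n^{-(\alpha+\beta-1)/(\alpha+2\beta)},$$

and we prove that this order cannot be improved.

Section 2 describes the method and states the results. Section 3 gives examples, and Section 4 contains the proofs.

## 2. Methodology and main results

Put $\gamma_j=1/\alpha_j$, let $F^-$ be the quantile function, and define

$$q_R(s)=\max\{F^-(1-s),0\},\qquad q_L(s)=\max\{-F^-(s),0\}.$$

Under (1.1), $q_j$ is regularly varying at $0$ with index $-\gamma_j$. We omit $j$ when discussing one tail.

**CONDITION (S).** *Condition (1.1) holds. For each tail there are $r\ge0$ and functions $a(s)\to\gamma$, $A(s)\to0$ as $s\downarrow0$, with $A$ of constant sign and $|A|$ regularly varying of index $r$, such that, locally uniformly in $x>0$,*

$$\frac{\log q(sx)-\log q(s)+a(s)\log x}{A(s)}\to\Psi_r(x):=\frac{x^r-1-r\log x}{r^2}.\tag{2.1}$$

*Here $\Psi_0(x)=\frac12\log^2x$.*

This is the generalized second-order condition of de Haan and Stadtmüller (1996), applied to $\log q$. It follows from ordinary second-order regular variation,

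$$\frac{\log q(sx)-\log q(s)+\gamma\log x}{A_0(s)}\to\frac{x^r-1}{r},\tag{2.2}$$

whenever $r>0$: take $a=\gamma-A_0$ and $A=rA_0$. In particular, (1.2) gives (S) with $r=\beta/\alpha$ and $|A(s)|\asymp s^r$. Condition (S) also covers logarithmic departures from a Pareto tail, for which $r=0$. For $r=0$ the limit in (2.2) is read as $\log x$.

We first define the likelihood ratio. Let $X_R(i)$ be the $i$th largest of the $X$'s and $X_L(i)$ the $i$th largest of their negatives. The estimator of Hill (1975) is

$$H_j(k)=\frac1k\sum_{i=1}^k\log\frac{X_j(i)}{X_j(k)}.$$

Given integers $k_j$ and numbers $\theta_j$, with $k_j$ even if $\theta_j\neq0$, put

$$u_j=X_j(k_j),\qquad \tilde\gamma_j=H_j(k_j)+\theta_j\{H_j(k_j/2)-H_j(k_j)\},\qquad \nu_j=\frac{k_j}{1+\theta_j^2}.$$

Write $\sum'$ for a sum over the $n-k_R-k_L$ middle observations, and let $\phi(x)=x-1-\log x$. Define

$$l(\mu)=\inf\ 2\Big[{\sum}'\phi(np_i)+\sum_{j}\Big\{k_j\phi\Big(\frac{n\pi_j}{k_j}\Big)+\nu_j\phi\Big(\frac{\tilde\gamma_j}{\eta_j}\Big)\Big\}\Big],\tag{2.3}$$

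where the infimum is over $p_i>0$, $\pi_j>0$ and $0<\eta_j<1$ satisfying

$${\sum}'p_i+\pi_R+\pi_L=1,\qquad {\sum}'p_iX_i+\frac{\pi_Ru_R}{1-\eta_R}-\frac{\pi_Lu_L}{1-\eta_L}=\mu.\tag{2.4}$$

For $\theta_R=\theta_L=0$ this is Peng's statistic, with each fitted Pareto tail parametrized by its mass $\pi_j$ and its index $1/\eta_j$. [The left-tail term in equation (2.4) of Peng (2004) is printed with the opposite sign. We use the sign that makes $\mu$ the mean of the fitted law.] A nonzero $\theta_j$ gives a generalized jackknife correction, as in Gomes, Martins and Neves (2000), and $\nu_j$ accounts for the variance that it adds.

Next we choose $k_j$ and $\theta_j$. Fix any $\lambda>0$. Let $K$ be a power of 2 with $K/n\to0$ and $\log K/\log n\to1$, for example the largest one below $n/(16\log n)$. Define coefficients $\omega_i(\gamma)$ by

$$\sum_{i=0}^3\omega_i(\gamma)z^i=(z-1)^2(z-2^{-\gamma}).\tag{2.5}$$

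Separately for each tail, put

$$\hat\gamma=H(K),\qquad T(k)=\sum_{i=0}^3\omega_i(\hat\gamma)\log X(2^ik),$$

$$\hat k=\max\{k\in\{2,4,8,\ldots,K\}:\sqrt k\,|T(k)|\le\lambda\},\tag{2.6}$$

$$\hat r=\max\Big\{0,\ \log_2\frac{|T(2K)|+n^{-1/3}}{|T(K)|+n^{-1/3}}\Big\},\qquad \hat\theta=\theta^*(\hat\gamma,\hat r),$$

where

$$\theta^*(\gamma,r)=\frac{\gamma}{\kappa(r)(1-\gamma+r)},\qquad \kappa(r)=\frac{1-2^{-r}}r,\qquad\kappa(0)=\log2.$$

Let $l^*$ be (2.3) with $k_j=\hat k_j$ and $\theta_j=\hat\theta_j$. If an ingredient of a likelihood ratio is undefined, or if $\tilde\gamma_j\notin(0,1)$, we set that ratio to zero. This event will have probability tending to zero. For the $\chi^2_1$ quantile $d$ at the desired level, the interval is

$$I_n=\{\mu:l^*(\mu)\le d\}.$$

Rule (2.6) is related to the sequential rules of Lepskii (1990) and Drees and Kaufmann (1998). Estimating $r$ from a much larger fraction follows Fraga Alves, Gomes and de Haan (2003). The new ingredient is (2.5). Its double root at 1 removes the Pareto part of the tail, and its root at $2^{-\gamma}$ removes the correlation with the estimator of the mean.

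To describe the length, choose $s_{j,n}\to0$ with $ns_{j,n}A_j^2(s_{j,n})\to1$. This is possible because $sA_j^2(s)$ is regularly varying with positive index. Put

$$\tau^2(s,t)=\int_s^1q_R^2+\int_t^1q_L^2,\qquad \varepsilon_n=n^{-1/2}\tau(s_{R,n},s_{L,n}).$$

Under (1.2), $\varepsilon_n$ has the order of the larger, over the two tails, of

$$\begin{cases}n^{-(\alpha_j+\beta_j-1)/(\alpha_j+2\beta_j)},&\alpha_j<2,\\ (n^{-1}\log n)^{1/2},&\alpha_j=2,\\ n^{-1/2},&\alpha_j>2.\end{cases}\tag{2.7}$$

**THEOREM 1.** *Assume (S).*

(i) *$l^*(\mu_0)\xrightarrow{d}\chi_1^2$. Hence $P(\mu_0\in I_n)\to P(\chi_1^2\le d)$.*

(ii) *$I_n$ is an interval, and both $|I_n|/\varepsilon_n$ and its reciprocal are $O_p(1)$. If $\operatorname{Var}X_1<\infty$, then $\sqrt n\,|I_n|\xrightarrow{p}2(d\operatorname{Var}X_1)^{1/2}$.*

(iii) *Peng's uncorrected statistic, with $k_j=\lfloor\hat k_j/\log\hat k_j\rfloor$, also satisfies $l(\mu_0)\xrightarrow{d}\chi^2_1$.*

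Call $k$ *intermediate* if $k\to\infty$ and $k/n\to0$. For nonrandom intermediate $k_j$ and constants $\theta_j$, set

$$\sigma_n^2=\tau^2\Big(\frac{k_R}n,\frac{k_L}n\Big)+\sum_j\frac{k_j}{n}q_j^2\Big(\frac{k_j}n\Big)\frac{(1-\gamma_j)^2+(1+\theta_j^2)\gamma_j^2}{(1-\gamma_j)^4}-\mu_0^2,\tag{2.8}$$

$$B_{j,n}=\frac{k_j\,q_j(k_j/n)\,A_j(k_j/n)}{\sqrt n\,\sigma_n}.$$

**THEOREM 2.** *Assume (S). Let $k_R,k_L$ be nonrandom and intermediate, and let $\theta_R=\theta_L=0$. If $B_{j,n}\to B_j\in\mathbb R$ for both tails, then*

$$l(\mu_0)\xrightarrow{d}(Z+\Delta_R-\Delta_L)^2,\qquad \Delta_j=\frac{\gamma_jB_j}{(1-\gamma_j)^2(1+r_j)(1-\gamma_j+r_j)},$$

*where $Z$ is standard normal. In particular, the limit is $\chi_1^2$ if $\sqrt{k_j}A_j(k_j/n)\to0$ for both tails.*

This contains Peng's theorem without its growth and balance conditions. Under (1.2) with both indices above 2, it enlarges the admissible range to $k_j=o(n^{1-\alpha_j/\{2(\alpha_j+\beta_j-1)\}})$.

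We turn to optimality. For $F_0$ satisfying (S), with tail quantile functions $q_{0,j}$, let $\mathcal F(F_0)$ consist of all $F$ with

$$q_j(s)=q_{0,j}(s)\{1+o(A_j(s))\},\qquad j=R,L.$$

All these laws satisfy (S) with the same $a_j$ and $A_j$, and have the same order $\varepsilon_n$. If $F_0$ satisfies (1.2), they are the laws satisfying (1.2) with the same eight constants. Below, $C_n$ is any interval computed from $X_1,\ldots,X_n$. Its construction may use $F_0$.

**THEOREM 3.** *Let $F_0$ satisfy (S). If $|C_n|=o_p(\varepsilon_n)$ under every $F\in\mathcal F(F_0)$, then some $F\in\mathcal F(F_0)$ satisfies*

$$\liminf_{n\to\infty}P_F\{\mu(F)\in C_n\}=0.\tag{2.9}$$

One would like to replace (S) by (1.1), or at least to allow $r=0$ in (2.2). Neither is possible for an interval that improves on the rate of the sample mean.

**THEOREM 4.** *Suppose that $|C_n|=o_p(n^{1/\alpha_R-1})$ under every law satisfying (1.2) with $\alpha_R<2<\alpha_L$. Then for every $\alpha\in(1,2)$ there is a law satisfying (1.1) with $\alpha_R=\alpha$ for which (2.9) holds. Its left tail can be taken as in (1.2), and its right tail as in (2.2) with $r=0$.*

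**COROLLARY 1.** *Let $k_R,k_L$ be data-driven fractions that are intermediate in probability under every law satisfying (1.2). Then Peng's interval with these fractions satisfies (2.9) for some law satisfying (1.1).*

**REMARK 1.** If the left tail is known to have a finite second moment, as for nonnegative data, it needs no regularity. Take $k_L=0$, delete the left-tail terms from (2.3) and (2.4), and put $s_{L,n}=0$. Theorem 1 remains true. It also remains true, with the procedure unchanged, if a tail is exactly Pareto beyond some point; for that tail put $s_{j,n}=K/n$.

**REMARK 2.** As in Peng (2004), coverage is established for each fixed $F$, and we do not claim uniform coverage. Theorems 3 and 4 concern the same notion, because the law in (2.9) does not depend on $n$. Theorem 3 is compatible with faster rates on smaller, third-order classes.

## 3. Examples

Let $1<\alpha<2$. Student's $t_\alpha$ law satisfies (1.2) with $\beta=2$. The Fréchet law has $\beta=\alpha$ and falls under Remark 1. If $q(s)=s^{-1/\alpha}\log^b(1/s)$ near zero, with $b\ne0$, then (S) holds with

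$$r=0,\qquad a(s)=\frac1\alpha+\frac b{\log(1/s)},\qquad A(s)=-\frac b{\log^2(1/s)}.$$

This last example lies outside (1.2). The resulting orders are as follows.

| Distribution | Error of the sample mean | Length of $I_n$ |
|---|---|---|
| Student $t_\alpha$ | $n^{1/\alpha-1}$ | $n^{-(\alpha+1)/(\alpha+4)}$ |
| Fréchet$(\alpha)$ | $n^{1/\alpha-1}$ | $n^{-(2\alpha-1)/(3\alpha)}$ |
| Logarithmic example | $n^{1/\alpha-1}(\log n)^b$ | $n^{1/\alpha-1}(\log n)^{b+2-4/\alpha}$ |

These comparisons are asymptotic. Estimators of $r$ can converge slowly, and we have not studied finite-sample performance.

## 4. Proofs

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions; see de Haan and Ferreira (2006), Appendix B. The letter $C$ denotes constants that may change from line to line.

Let $Y_i=X_i$ for a middle observation and $Y_i=\pm u_j/(1-\tilde\gamma_j)$ for an observation in tail $j$. The sign is $+$ on the right and $-$ on the left. Put

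$$\hat\mu=\frac1n\sum_{i=1}^nY_i,\qquad \hat\sigma^2=\frac1n\sum_{i=1}^n(Y_i-\hat\mu)^2+\sum_j\frac{k_j}{n}\,\frac{(1+\theta_j^2)u_j^2\tilde\gamma_j^2}{(1-\tilde\gamma_j)^4}.$$

**LEMMA 1.** *Let $k_j,\theta_j$ be arbitrary, possibly random. Suppose that $\nu_j\xrightarrow{p}\infty$, $\tilde\gamma_j\xrightarrow{p}\gamma_j\in(0,1)$ and $P(u_j>0)\to1$. Then, for every $M>0$,*

$$\sup_\mu\big|\min\{l(\mu),M\}-\min\{n(\mu-\hat\mu)^2/\hat\sigma^2,M\}\big|\xrightarrow{p}0.$$

*The set $\{l\le d\}$ is an interval of length $2\hat\sigma(d/n)^{1/2}\{1+o_p(1)\}$.*

PROOF. By passing to almost surely convergent subsequences we may argue deterministically. Put

$$t=\frac{\sqrt n(\mu-\hat\mu)}{\hat\sigma},\qquad y_i=\frac{Y_i-\hat\mu}{\sqrt n\hat\sigma},\qquad v_j=\pm\frac{k_ju_j\tilde\gamma_j}{(1-\tilde\gamma_j)^2\sqrt{n\nu_j}\,\hat\sigma}.$$

Then $\sum y_i=0$ and $\sum y_i^2+\sum v_j^2=1$. Since $|v_j|\le1$ and $\nu_j\le k_j$, we have $u_j/(\sqrt n\hat\sigma)=O(k_j^{-1/2})$. Hence $\max|y_i|\to0$.

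Set $w_i=np_i-1$ in the middle, $w_i=n\pi_j/k_j-1$ in tail $j$, and $z_j=\sqrt{\nu_j}(\eta_j/\tilde\gamma_j-1)$. The constraints become

$$\sum w_i=0,\qquad t=\sum w_iy_i+\sum_jv_jz_j\,\frac{n\pi_j}{k_j}\,\frac{1-\tilde\gamma_j}{1-\eta_j}.$$

Let $J$ be the objective in (2.3). If $J\le M$, then $n\pi_j/k_j\to1$ and $z_j=O(1)$, uniformly. Whenever these two relations hold,

$$J=2\sum\phi(1+w_i)+\sum z_j^2+o(1),\qquad t=\sum w_iy_i+\sum v_jz_j+o(1).\tag{4.1}$$

Minimizing over $w$ shows that $\phi(1+w)\ge yw+y+\log(1-y)$ for $y<1$. Apply this with $y=xy_i$, and use $z_j^2\ge2xv_jz_j-x^2v_j^2$. Uniformly for $|x|\le\sqrt M$ we obtain $J\ge2xt-x^2-o(1)$. Taking $x$ as close to $t$ as possible gives $J\ge\min(t^2,M)-o(1)$.

Conversely, take $w_i=xy_i$ and $z_j=xv_j$ with $|x|\le\sqrt M+1$. This is admissible because $y_i$ is constant within each tail. By (4.1), $J=x^2+o(1)$ and $t=x+o(1)$. As $t$ is continuous in $x$, every $|t|\le\sqrt M$ is attained with $J=t^2+o(1)$.

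Finally, $J$ is convex in $(p_i,\pi_j,1/\eta_j)$, and the mean in (2.4) is continuous in these variables. The means attained with $J\le d'$ therefore form an interval. Intersecting over $d'>d$ shows that $\{l\le d\}$ is an interval, and the first assertion gives its length. $\square$

Write $X_i=F^-(U_i)$ with $U_i$ uniform on $(0,1)$. Let $V_i=1-U_i$ for the right tail and $V_i=U_i$ for the left, with increasing order statistics $V_{(i)}$. Thus $X(i)=q(V_{(i)})$ whenever $X(i)>0$. Put

$$\mathbb D_nf=\frac1n\sum f(V_i)-\int_0^1f,\qquad W_n(t)=\mathbb D_n1_{(0,t]}.$$

The moments of the beta distribution give

$$P(|nV_{(k)}/k-1|>x)\le2/(kx^2).\tag{4.2}$$

For nonrandom intermediate $k$, let $s=k/n$ and $S=V_{(k)}$. The tail empirical process $nk^{-1/2}W_n(sx)$, $0\le x\le2$, converges weakly to Brownian motion [see Resnick (2007), Section 9.1]. Since $S/s\xrightarrow{p}1$ and $W_n(S)=s-S$, it follows that

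$$s-S=W_n(s)+o_p(\sqrt k/n),\qquad \sup_{t\le2s}|W_n(t)|=O_p(\sqrt k/n).\tag{4.3}$$

Define

$$e_s(v)=\{\log(s/v)-1\}1_{(0,s]}(v),\qquad \bar e_s=2e_{s/2}-e_s.$$

Direct integration gives $\int e_s=\int\bar e_s=\int e_s\bar e_s=0$ and $\int e_s^2=\int\bar e_s^2=s$. For each tail and a constant $\theta$, let

$$\xi_j(v)=\begin{cases}q(s)\Big[\dfrac1{1-\gamma}+\dfrac{\gamma}{(1-\gamma)^2}\{e_s(v)+\theta\bar e_s(v)\}\Big],&v\le s,\\[2mm] q(v),&v>s.\end{cases}$$

Put $\xi(U)=\xi_R(1-U)-\xi_L(U)$ and

$$Z_n=\frac1{\sqrt n\sigma_n}\sum_{i=1}^n\{\xi(U_i)-E\xi(U_i)\}.$$

For large $n$ the two terms of $\xi$ have disjoint supports. Also $E\xi\to\mu_0$, so $\operatorname{Var}\xi=\sigma_n^2+o(1)$. Because $sq^2(s)\asymp\int_s^{2s}q^2$ and $EX_1^2>\mu_0^2$,

$$\sigma_n\asymp\tau(k_R/n,k_L/n),\qquad \sqrt{s}\,q(s)=O(\sigma_n).\tag{4.4}$$

Moreover $\int|\xi_j|^3=O(q(s)\sigma_n^2)=O(k^{-1/2}\sqrt n\,\sigma_n^3)$. Thus Lyapunov's condition holds and $Z_n\xrightarrow{d}N(0,1)$.

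**LEMMA 2.** *Assume (S). Let $k_j$ be nonrandom and intermediate, and compute the statistics with possibly random $\theta_{j,n}\xrightarrow{p}\theta_j$. Then $\tilde\gamma_j\xrightarrow{p}\gamma_j$, $\hat\sigma/\sigma_n\xrightarrow{p}1$, and*

$$\frac{\sqrt n(\hat\mu-\mu_0)}{\sigma_n}=Z_n+\sum_j\pm B_{j,n}\Big[\frac{\kappa(r_j)\{\theta_j-\theta^*(\gamma_j,r_j)\}}{(1-\gamma_j)^2(1+r_j)}+o_p(1)\Big]+o_p(1).\tag{4.5}$$

*Furthermore, $B_{j,n}=O(\sqrt{k_j}\,|A_j(k_j/n)|)$.*

PROOF. The last assertion follows from (4.4). Consider one tail, and define $h$ and $g$ by

$$h(s)=\int_0^1\log\frac{q(sx)}{q(s)}\,dx,\qquad \frac1{1-g(s)}=\int_0^1\frac{q(sx)}{q(s)}\,dx.$$

Both tend to $\gamma$ as $s\downarrow0$.

*Linearization.* For $y$ strictly between $q(s)$ and $q(S)$, the set $\{q>y\}$ is an interval from 0 to a point between $s$ and $S$. Integrate $\mathbb D_n1\{q>y\}$ over these $y$, against $dy$ and against $dy/y$. By (4.3) and $q(S)/q(s)\xrightarrow{p}1$,

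$$\begin{aligned}\mathbb D_n\min\{q,q(S)\}&=\mathbb D_n\min\{q,q(s)\}+o_p(q(s)\sqrt k/n),\\ \mathbb D_n\log^+\{q/q(S)\}&=\mathbb D_n\log^+\{q/q(s)\}+o_p(\sqrt k/n).\end{aligned}\tag{4.6}$$

Potter's bounds and dominated convergence give

$$\int_0^s\big[\log\{q(v)/q(s)\}-\gamma\log(s/v)\big]^2dv=o(s).$$

Now $sH(k)=Sh(S)+\mathbb D_n\log^+\{q/q(S)\}$. Hence (4.3), (4.6) and Chebyshev's inequality yield

$$H(k)=h(S)+\gamma s^{-1}\mathbb D_ne_s+o_p(k^{-1/2}).$$

Using this also at $k/2$, we find that $\tilde\gamma\xrightarrow{p}\gamma$ and

$$\tilde\gamma-g(S)=\gamma s^{-1}\mathbb D_n(e_s+\theta\bar e_s)+\Gamma_n+o_p(k^{-1/2}),\tag{4.7}$$

where $\Gamma_n=(1-\theta_n)h(S)+\theta_nh(V_{(k/2)})-g(S)$.

Write $\hat\mu=\hat\mu_R-\hat\mu_L$, separating the positive and negative parts of the $Y_i$. With $f(x)=x/(1-x)$ we have the identity

$$\hat\mu_j-\int_0^1q=\mathbb D_n\min\{q,q(S)\}+q(S)(s-S)f(g(S))+sq(S)\{f(\tilde\gamma)-f(g(S))\}.$$

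Substituting (4.3), (4.6) and (4.7) gives

$$\hat\mu_j-\int_0^1q=\mathbb D_n\xi_j+\frac{sq(s)\Gamma_n}{(1-\gamma)^2}\{1+o_p(1)\}+o_p(q(s)\sqrt k/n).\tag{4.8}$$

By (4.4), the last term is $o_p(\sigma_n/\sqrt n)$.

*Bias.* Let $\Lambda_s(x)$ be the numerator on the left of (2.1). It satisfies

$$\Lambda_s(xy)=\Lambda_s(x)+\Lambda_{sx}(y)+\{a(s)-a(sx)\}\log y.$$

Taking $x=y=1/2$ gives $a(s)-a(s/2)=O(|A(s)|)$. Iteration and Potter's bounds then give, for any $\delta>0$, all small $s$ and $2^{-i-1}<x\le2^{-i}$, $i\ge0$,

$$|\Lambda_s(x)|\le C(i+1)^2\max_{0\le m\le i}|A(2^{-m}s)|\le C_\delta|A(s)|x^{-\delta}.$$

We also have $|e^\Lambda-1|\le|\Lambda|\max(1,e^\Lambda)$ and $x^{-a(s)}e^{\Lambda_s(x)}=q(sx)/q(s)\le2x^{-\gamma-\delta}$. So dominated convergence applies in the definitions of $h$ and $g$. The required integrals are

$$\int_0^1x^{-b}\Psi_r(x)\,dx=\frac1{(1-b)^2(1-b+r)}\quad(b<1),$$

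$$\int_0^1\{\Psi_r(x/2)-\Psi_r(1/2)\}\,dx=\frac{1+\kappa(r)}{1+r}.$$

Consequently, as $s\downarrow0$ and $y\to1/2$,

$$\frac{h(s)-a(s)}{A(s)}\to\frac1{1+r},\qquad \frac{h(sy)-a(s)}{A(s)}\to\frac{1+\kappa(r)}{1+r},\qquad \frac{g(s)-a(s)}{A(s)}\to\frac1{1-\gamma+r}.$$

Apply these at $S$, with $y=V_{(k/2)}/S$. Since $A(S)/A(s)\xrightarrow{p}1$,

$$\frac{\Gamma_n}{A(s)}\xrightarrow{p}\frac{1+\theta\kappa(r)}{1+r}-\frac1{1-\gamma+r}=\frac{\kappa(r)\{\theta-\theta^*(\gamma,r)\}}{1+r}.$$

Together with (4.8), this proves (4.5).

*Variance.* The average of $\min\{q(V_i),q(s)\}^2$, divided by its expectation, has variance at most $1/k$. Replacing $q(s)$ by $q(S)$ multiplies each term by a factor between 1 and $q^2(S)/q^2(s)$. Therefore

$$\frac1n\sum\min\{q(V_i),q(S)\}^2=\Big\{\int_s^1q^2+sq^2(s)\Big\}\{1+o_p(1)\}.\tag{4.9}$$

Adding $sq^2(S)\{(1-\tilde\gamma)^{-2}-1\}$ to the left side gives the contribution of this side of the origin to $n^{-1}\sum Y_i^2$. Also $\int_s^1q^2\le q(s)\int_0^1q=o(n)$, so (4.8) implies $\hat\mu\xrightarrow{p}\mu_0$. Comparison with (2.8), using (4.4), gives $\hat\sigma/\sigma_n\xrightarrow{p}1$. $\square$

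For each tail, let $k_0$ be the power of 2 in $(ns_n/2,ns_n]$. Then $k_0\to\infty$ and $k_0A^2(k_0/n)\asymp1$. Since $|A(K/n)|=n^{-o(1)}$, we have $KA^2(K/n)\to\infty$, and so $K/k_0\to\infty$. Put

$$\zeta_s=\gamma\sqrt s\sum_{i=0}^3\omega_i(\gamma)\frac{1_{(0,2^is]}}{2^is},\qquad c^*=\sum_{i=0}^3\omega_i(\gamma)\Psi_r(2^i)=\Big(\frac{2^r-1}r\Big)^2(2^r-2^{-\gamma}),$$

with the limiting value of $c^*$ at $r=0$. Note that $c^*>0$.

The function $\zeta_s$ has mean zero and a positive variance not depending on $s$, and $|\zeta_s|\le Cs^{-1/2}$. It is constant on $(0,s]$ and vanishes beyond $8s$. Hence $\int\zeta_s\zeta_{s'}$, which depends only on $s'/s$, is zero for $s'\ge8s$.

**LEMMA 3.** *Assume (S). For each tail:*

(a) *$\hat\theta\xrightarrow{p}\theta^*(\gamma,r)$;*

(b) *for $k=2^mk_0$ with $m$ a fixed integer, and $s=k/n$,*
$$\sqrt k\,T(k)=\sqrt n\,\mathbb D_n\zeta_s+c^*\sqrt kA(s)+o_p(1);$$

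(c) *$\log(\hat k/k_0)=O_p(1)$.*

PROOF. Lemma 2 gives $\hat\gamma\xrightarrow{p}\gamma$. For any $k$, put $s=k/n$ and $x_i=V_{(2^ik)}/s$. Since $\sum\omega_i=\sum i\omega_i=0$,

$$T(k)=-a(s)\sum_i\omega_i(\hat\gamma)\log(x_i/2^i)+\sum_i\omega_i(\hat\gamma)\Lambda_s(x_i).\tag{4.10}$$

Part (b) follows from (4.3) and (2.1).

Fix a small $\delta>0$ and let $E_n=\{|\hat\gamma-\gamma|\le\delta\}$. Suppose that $E_n$ holds and that $|x_i/2^i-1|\le\delta|A(s)|$ for $i=0,\ldots,3$. Then (4.10) gives $|T(k)/A(s)-c^*|\le C\delta$, for large $n$ and uniformly in $k\le2K$. By (4.2),

$$P\{E_n,\ |T(k)/A(s)-c^*|>C\delta\}\le\frac4{\delta^2kA^2(s)}.\tag{4.11}$$

Thus $T(k)/A(k/n)\xrightarrow{p}c^*$ for $k=K$ and $k=2K$. Because $n^{-1/3}=o(|A(K/n)|)$, we get $\hat r\xrightarrow{p}r$, which proves (a).

For (c), take $\delta$ with $C\delta<c^*/2$. Potter's bounds give $kA^2(k/n)\ge C^{-1}(k/k_0)^{1/2}$ for $k_0\le k\le K$. For large $N$ and $k>2^Nk_0$, the inequality $\sqrt k|T(k)|\le\lambda$ therefore forces $|T(k)/A(s)|<c^*/2$. Summing (4.11) over powers of 2 gives

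$$\limsup_nP(\hat k>2^Nk_0)\le C\sum_{m>N}2^{-m/2}.$$

In the other direction, consider $k=8^{-m}k_0$ for $0\le m<N$. By (b) and the multivariate Lyapunov theorem, the variables $\sqrt kT(k)$ are asymptotically independent normals. They have a common positive variance, and their means are bounded uniformly in $m$. Each therefore lies in $[-\lambda,\lambda]$ with limiting probability at least some $p>0$ not depending on $m$. Hence

$$\limsup_nP(\hat k\text{ is undefined or }\hat k<8^{-N}k_0)\le(1-p)^N.$$

Letting $N\to\infty$ proves (c). $\square$

**LEMMA 4.** *Assume (S), and construct $Z_n$ with nonrandom intermediate $k_R,k_L$. Consider finitely many variables $\sqrt n\,\mathbb D_n\zeta_{s'}$ from either tail, where in tail $j$ we take $s'=2^mk_{0,j}/n\ge k_j/n$ with $m$ fixed. These variables and $Z_n$ converge jointly to a normal vector, in which the limit of $Z_n$ is independent of the other coordinates.*

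PROOF. Lyapunov's condition holds for every coordinate, and the covariances among the $\zeta$'s are eventually constant. It remains to compute their covariances with $Z_n$.

On the support of $\zeta_{s'}$ in tail $j$ we have $\xi=\pm\xi_j$. Let $s=k_j/n$. For $t=2^is'\ge s$, Karamata's theorem gives

$$\int_0^t\xi_j=\frac{sq(s)}{1-\gamma}+\int_s^tq\sim\int_0^tq\sim\frac{tq(t)}{1-\gamma}.$$

It follows that

$$\int\xi_j\zeta_{s'}=\frac{\gamma\sqrt{s'}q(s')}{1-\gamma}\Big\{\sum_{i=0}^3\omega_i(\gamma)2^{-i\gamma}+o(1)\Big\}.$$

The sum vanishes by (2.5). Since $s'q^2(s')\asymp\int_{s'}^{2s'}q^2=O(\sigma_n^2)$, the covariance with $Z_n$ tends to zero. $\square$

PROOF OF THEOREM 1. It suffices to work along subsequences on which $\sqrt{k_{0,j}}A_j(k_{0,j}/n)$ converges for both tails. All the drifts in Lemma 3(b) then converge.

For a fixed pair of integers $m=(m_R,m_L)$, let $l_m$ be the statistic with $k_j=2^{m_j}k_{0,j}$ and $\theta_j=\hat\theta_j$. Here $B_{j,n}=O(1)$. Lemmas 1, 2 and 3(a) give

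$$l_m(\mu_0)=Z_{n,m}^2+o_p(1),\tag{4.12}$$

where $Z_{n,m}$ is the corresponding $Z_n$.

Fix $N$, and let $|m_R|,|m_L|\le N$. Let $E_m$ be the event that, in both tails, $m_j$ is the largest integer $i\le N$ such that $\sqrt k|T_j(k)|\le\lambda$ at $k=2^ik_{0,j}$. This event involves only finitely many $T_j(k)$, all with $k\ge k_j$. Their normalized limits are nondegenerate normals, so the boundary of the event has limiting probability zero. By Lemmas 3(b) and 4,

$$P\{E_m,\ l_m(\mu_0)\le x\}-P(E_m)P(\chi_1^2\le x)\to0.$$

The events $E_m$ are disjoint. On $\Omega_N=\{|\log_2(\hat k_j/k_{0,j})|\le N,\ j=R,L\}$, exactly one of them occurs, and $l^*=l_m$ for that $m$. Summing over $m$ gives

$$\limsup_n|P\{l^*(\mu_0)\le x\}-P(\chi_1^2\le x)|\le2\limsup_nP(\Omega_N^c).$$

By Lemma 3(c), the right side tends to zero as $N\to\infty$. This proves (i).

For each fixed $m$, Lemmas 1 and 2 show that $\{l_m\le d\}$ has length $2\sigma_n(d/n)^{1/2}\{1+o_p(1)\}$. By (4.4) and $\int_s^1q^2\asymp\int_{2s}^1q^2$, we have $\sigma_n\asymp\sqrt n\,\varepsilon_n$. If the variance is finite, then $sq^2(s)\to0$ and $\sigma_n^2\to\operatorname{Var}X_1$. Lemma 3(c) now gives (ii).

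For (iii), redefine $l_m$ with $\theta_j=0$ and $k_j=\lfloor k/\log k\rfloor$, where $k=2^{m_j}k_{0,j}$. Then $k_j/k_{0,j}\to0$, so $B_{j,n}\to0$ and (4.12) still holds. Lemma 4 still applies, and the proof of (i) is unchanged. $\square$

PROOF OF REMARK 1. If $k_L=0$, take $\xi_L=q_L$. This fixed square-integrable function satisfies Lindeberg's condition and contributes no bias. The law of large numbers replaces (4.9). In Lemma 1, $\max|y_i|\to0$ follows from $\max_i q_L(U_i)=o_p(\sqrt n)$ and the fact that $\hat\sigma$ is bounded away from zero.

For an exact Pareto tail, take $k_0=K$ and $A=0$. Then $\Lambda_s=0$, and $\Gamma_n=0$ with probability tending to one. Since $T(K)$ and $T(2K)$ are $o_p(n^{-1/3})$, we have $\hat r\xrightarrow{p}0$, so $\hat\theta$ converges to a constant. The upper bound on $\hat k/k_0$ is automatic, and the remaining arguments apply with $k\le K$. $\square$

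PROOF OF THEOREM 2. Put $\theta_j=0$ in (4.5), apply Lemma 1, and use the symmetry of $Z$. $\square$

The lower bounds use nearly indistinguishable alternatives, as in Hall and Welsh (1984) and Low (1997). We accumulate the alternatives into one fixed law, a device familiar from density estimation; see Birgé (1986). Write $\|\cdot\|$ for total variation distance, the supremum over events.

**LEMMA 5.** *Suppose that $|C_n|=o_p(\rho_n)$ under $F$. Fix an integer $N\ge1$ and $c>0$. For large $n$, let $\mathcal G_n$ be a family of laws with $\|G^n-F^n\|\le1/N$ whose means fill an interval of length $c\rho_n$. Then for every large $n$ there are $G\in\mathcal G_n$ and $\delta>0$ such that*

$$P_{G'}\{\mu(G')\in C_n\}\le4/N$$

*whenever $\|G'-G\|\le\delta$ and $|\mu(G')-\mu(G)|\le\delta$.*

PROOF. Put $\ell=c\rho_n/(4N)$. Choose $G_1,\ldots,G_N\in\mathcal G_n$ with means spaced $4\ell$ apart, and let $J_i=[\mu(G_i)-\ell,\mu(G_i)+\ell]$. For large $n$, $P_F(|C_n|>\ell)\le1/N$. An interval of length at most $\ell$ meets at most one $J_i$. Hence $P_F(C_n\cap J_i\ne\varnothing)\le2/N$ for some $i$.

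Take $G=G_i$ and $\delta=\min\{\ell,1/(nN)\}$. Then $\mu(G')\in J_i$ and $\|G'^n-F^n\|\le2/N$. $\square$

PROOF OF THEOREM 3. Let $Q=F_0^-$. For $\psi$ with $\int_0^1\psi=0$ and $|\psi|\le1/2$, let $F_\psi$ be the law of $Q(U)$ when $U$ has density $1+\psi$. We first check that $F_\psi\in\mathcal F(F_0)$ if

$$\psi(s)=o(A_L(s)),\qquad\psi(1-s)=o(A_R(s))\qquad(s\downarrow0).\tag{4.13}$$

By Karamata's theorem, the distribution function of $U$ is $s\{1+o(A_L(s))\}$ near zero, and so is its inverse. Local uniformity in (2.1) and $\Psi_r(1)=0$ give the required expansion of the left tail. The right tail is treated in the same way.

Let $J_n=[s_{L,n},1-s_{R,n}]$ and let $\bar Q_n$ be the average of $Q$ over $J_n$. Put

$$\bar\sigma_n^2=\int_{J_n}(Q-\bar Q_n)^2,\qquad \psi_n=\frac{(Q-\bar Q_n)1_{J_n}}{\sqrt n\,\bar\sigma_n}.$$

Then

$$\int\psi_n=0,\qquad\int\psi_n^2=\frac1n,\qquad\int Q\psi_n=\frac{\bar\sigma_n}{\sqrt n}\asymp\varepsilon_n\to0.$$

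Fix a small $s_0>0$. For $s_{L,n}\le s\le s_0$ we have $sQ^2(s)\le C\int_s^{2s}Q^2\le C\bar\sigma_n^2$. Potter's bounds give $nsA_L^2(s)\ge C^{-1}$ on the same range. Consequently

$$|\psi_n(s)|\le C(ns)^{-1/2}\le C|A_L(s)|,\tag{4.14}$$

and likewise on the right. In particular, $\sup|\psi_n|\to0$.

We construct $\psi^{(i)}=\psi^{(i-1)}+x_i\psi_{n_i}$ and radii $\delta_i$ inductively, starting from $\psi^{(0)}=0$. At stage $i$, put $w_i=2^{-i-1}\min(1,\delta_1,\ldots,\delta_{i-1})$ and

$$\mathcal G_n=\{F_{\psi^{(i-1)}+x\psi_n}:0\le x\le w_i\}.$$

We consider only $n>n_{i-1}$ so large that $\sup|\psi_n|\le1$ and $\bar\sigma_n\le\sqrt n$. All perturbations are then bounded by $1/2$.

The law $F_{\psi^{(i-1)}}$ belongs to $\mathcal F(F_0)$, because $\psi^{(i-1)}$ vanishes near 0 and 1. Each member of $\mathcal G_n$ has $\chi^2$ divergence, and hence Kullback–Leibler divergence, at most $2w_i^2/n$ from it. By Pinsker's inequality the $n$-fold products are within $w_i\le1/i$. The means in $\mathcal G_n$ fill an interval of length $w_i\bar\sigma_n/\sqrt n$. Lemma 5 with $N=i$ supplies $n_i$, $x_i$ and $\delta_i$.

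Let $\psi=\sum_ix_i\psi_{n_i}$. Every summand vanishes near 0 and 1, so (4.14) and $\sum x_i<\infty$ imply (4.13). Thus $F_\psi\in\mathcal F(F_0)$. The stages after $i$ change the law in total variation, and change its mean, by at most $\sum_{m>i}w_m\le\delta_i$. The coverage under $F_\psi$ at sample size $n_i$ is therefore at most $4/i$. $\square$

PROOF OF THEOREM 4. Put $\gamma=1/\alpha$ and $c=(1-\gamma)/2$. For a step function $\eta:(0,1/2]\to(0,c]$, consider the law with median zero and

$$q_L(s)=s^{-1/3}(1-2s),\qquad q_R(s)=s^{-\gamma}(1-2s)\exp\Big\{\int_s^{1/2}\frac{\eta(v)}v\,dv\Big\},\qquad s\le\tfrac12.$$

We always have $q_R(s)\le s^{-\gamma-c}$. If $\eta$ equals a constant $\eta_i$ near zero, then (1.2) holds with $\alpha_L=\beta_L=3$ and $\alpha_R=\beta_R=1/(\gamma+\eta_i)\in(1,2)$.

Start with $\eta\equiv\eta_1=c$ and $t_1=1/2$. At stage $i$, the current function equals $\eta_i\in[c/(i+1),c/i]$ on $(0,t_i]$. For large $n$, put $t=1/(in)$. Let $\mathcal G_n$ consist of the laws obtained by replacing $\eta_i$ on $(0,t]$ by a constant $x\in[c/(i+2),c/(i+1)]$.

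Under the quantile coupling, a sample from one of these laws differs from a sample from the current law with probability at most $nt=1/i$. The part of the mean that depends on $x$ is continuous in $x$ and equals

$$\int_0^tq_R=tq_R(t)\{(1-\gamma-x)^{-1}+o(1)\}.$$

So the means fill an interval with length of order $n^{\gamma+\eta_i-1}$. Lemma 5 with $N=i$ supplies $n_i$, a value $x=\eta_{i+1}$ and a radius $\delta_i$. We take $n_i>n_{i-1}$ so large that $t_{i+1}=1/(in_i)$ satisfies $t_{i+1}\le t_i/2$ and, for $i\ge2$,

$$\int_0^{t_{i+1}}s^{-\gamma-c}\,ds\le\delta_{i-1}.$$

Let $F$ correspond to the limiting function, which equals $\eta_i$ on $(t_{i+1},t_i]$. Its $q_R$ differs from that of the law selected at stage $i$ only on $(0,t_{i+2}]$. The two laws are therefore within $\delta_i$ in total variation and in mean. Thus the coverage under $F$ at $n_i$ is at most $4/i$.

It remains to check the right tail of $F$. We have $\eta(s)\to0$. Since $\eta_{i+1}/\eta_i\to1$ and $t_{i+1}\le t_i/2$, the ratio $\eta(sx)/\eta(s)$ tends to 1 locally uniformly. Since $t_i\le2^{-i}$, we also have $s=o(\eta(s))$. Hence

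$$\log q_R(sx)-\log q_R(s)+\gamma\log x=-\eta(s)\{\log x+o(1)\}.$$

This is (2.2) with $r=0$, and it implies (1.1). $\square$

PROOF OF COROLLARY 1. Let $F$ satisfy (1.2) with $\alpha_R<2<\alpha_L$. By Rényi's representation,

$$\sum_{i\le k}\log\frac{V_{(k)}}{V_{(i)}}=\sum_{i<k}i\log\frac{V_{(i+1)}}{V_{(i)}},\qquad k\le n,$$

are the partial sums of i.i.d. standard exponentials. The strong law and Potter's bounds therefore give $H_j(k_j)\xrightarrow{p}\gamma_j$ for the random intermediate $k_j$. So Lemma 1 applies, and

$$\hat\sigma^2=O_p\Big(1+\frac1n\sum_i\min\{q_R(1-U_i),u_R\}^2\Big).$$

Choose a nonrandom intermediate $k'$ growing so slowly that $P(k_R\ge k')\to1$. The average above is nonincreasing in $k_R$. By (4.9) at $k'$,

$$\hat\sigma^2=O_p\{(n/k')^{2\gamma_R-1}\}.$$

Peng's interval thus has length $o_p(n^{\gamma_R-1})$, and Theorem 4 applies. $\square$
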